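\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{{}^{*}\!F}
\newcommand{\KK}{{}^{*}\!K}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{NotationAssumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[B\"uchi's problem with two exponents]
{An analogue of B\"uchi's problem with two exponents, for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uchi's problem and its analogues for higher powers were posed in order to define multiplication existentially from addition and a set of powers. We obtain such definitions over all number fields from the recently announced $abc$ inequality, which we need only over the ground field.

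Let $k,l\geq2$ be coprime. We prove that multiplication is positive-existential in terms of addition, the $k$-th powers and the $l$-th powers, in every subring of a number field, and more generally of a finitely generated field of characteristic zero. In subrings of number fields, the single predicate ``$x$ is a perfect power'' also suffices. It follows that no algorithm decides whether a system of diagonal equations in $k$-th and $l$-th powers, for instance in squares and cubes, has a solution in $\Q$. The same holds over $\Z$, over every number field and over every ring of integers.
\end{abstract}

\maketitle

AMS Subject Classification\,: 03B25, 11D41, 11G50, 11U05

\section{Introduction}

In the 1970s J. R. B\"uchi raised a question about squares which became widely known through the account of Lipshitz \cite{Lipshitz}. He stated it for the integers. For a commutative ring $R$ we call it $\mathbf{B^2}(R)$\,:\\

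\noindent\emph{Is there an integer $M$ such that, for $u_1,u_2\in R$, the elements $u_2+2nu_1+n^2$, $n=0,\dots,M-1$, can all be squares only if $u_2=u_1^2$?}\\

Write $P_k$ for the predicate ``$x$ is a $k$-th power''. If $R$ is a domain of characteristic zero, a positive answer makes squaring, and therefore multiplication, positive-existential in the language $\{0,1,+,P_2\}$. B\"uchi's aim was to combine this with Matiyasevich's theorem \cite{Matiyasevich} and conclude that Hilbert's Tenth Problem is already unsolvable for systems of diagonal quadratic equations.

Pheidas and Vidaux \cite{PheidasVidaux} extended the question, and its logical purpose, to higher powers. To state their problem, identify a sequence $u_0=1,u_1,u_2,\dots$ in $R$ with the additive map $L\colon\Z[s]\to R$ given by $L(s^j)=u_j$. Then $\mathbf{B^k}(R)$ takes the following form\,:\\

\noindent\emph{Is there an integer $M$ such that the elements $L\big((s+n)^k\big)$, $n=0,\dots,M-1$, can all be $k$-th powers only if $L(s^j)=L(s)^j$ for all $j\leq k$?}\\

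Over function fields of characteristic zero, where constant sequences are set aside, these problems have been solved. Vojta \cite{Vojta} treated squares. Shlapentokh and Vidaux \cite{ShlapentokhVidaux} solved, for every exponent, the special case known as Hensley's problem, and they also treated squares in large positive characteristic. Pasten \cite{Pasten1} then solved $\mathbf{B^k}$ for every $k$.

Over number fields, the general results have depended on conjectures in higher dimension or about algebraic points. Vojta \cite{Vojta} derived $\mathbf{B^2}(\Q)$ from the Bombieri--Lang conjecture. Pasten \cite{Pasten2}, in a study of powerful values of polynomials, derived $\mathbf{B^k}$ for all $k$ and all number fields from Vojta's $abc$ conjecture for algebraic points of bounded degree. That conjecture is applied to the roots of the polynomial $L((s+T)^k)$. These roots generate a field which varies with $L$, so the $abc$ inequality over a fixed field cannot be used in its place.

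The situation changed in 2026. A formally verified proof of the $abc$ inequality over $\Q$ was released in \cite{AAC}, and a proof over all number fields, due to OpenAI, is quoted and used in \cite{BB2}. Hilbert's Tenth Problem received a negative answer over $\Q$ (see \cite{OpenAI} and \cite{BB1}) and over all number fields \cite{BB2}. Using the methods of \cite{AAC}, Wu \cite{Wu} bounded the height of non-trivial integer B\"uchi sequences of length five, which gives a positive answer to $\mathbf{B^2}(\Z)$. (An earlier solution had been proposed by Xiao \cite{Xiao}; it is discussed in the appendix of \cite{Wu}.) Wu's theorem concerns squares of integers. As far as we know, no existential definition of multiplication from addition and sets of powers has been obtained over $\Q$, or over $\Z$ when squares are not among the powers allowed.

In this paper we obtain such definitions, for any two coprime exponents. We need the following notation to state the results.

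\begin{notation}\label{not:intro}
\begin{enumerate}
\item $F$ is a number field. Its absolute values $|\cdot|_v$ are normalized so that the product formula holds and $h(x)=\sum_v\log\max(1,|x|_v)$ is the absolute logarithmic height. For a finite place $v$, define $\deg v$ by $\log|x|_v=-\ord_v(x)\deg v$. For a finite set $\Sigma$ of finite places, put $\deg\Sigma=\sum_{v\in\Sigma}\deg v$.
\item $\mathbf{abc}(F)$ is the following statement. For each $\varepsilon>0$ there is a constant $C=C(F,\varepsilon)$ such that every $x\in F\setminus\{0,1\}$ satisfies
$$
h(x)\leq(1+\varepsilon)\deg\{v\colon \ord_v(x)\ne0\textrm{ or }\ord_v(1-x)\ne0\}+C.
$$
\item An element $x\in F$ is \emph{$\mu$-powerful} if $x=0$, or if for every finite place $v$ we have $\ord_v(x)=0$ or $|\ord_v(x)|\geq\mu$. \emph{Powerful} means $2$-powerful.
\item A \emph{functional} with values in a ring $R$ is an additive map $L\colon\Z[s]\to R$ such that $L(1)=1$.
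\end{enumerate}
\end{notation}

According to the announcements above, $\mathbf{abc}(F)$ is a theorem for every $F$. Since they are recent and we have not examined their proofs, we display it as a hypothesis. We need no information on how $C(F,\varepsilon)$ depends on $F$.

\begin{theorem}\label{main}
Let $K$ be a finitely generated field of characteristic $0$, and let $F$ be the algebraic closure of $\Q$ in $K$. Assume $\mathbf{abc}(F)$. Let $k,l\geq2$ be coprime integers and let $n\geq2$. There is a finite set $G\subset\Z[s]$ with the following property. If $L$ is a functional with values in $K$ such that, for all $g\in G$,
$$
L(g^k)\textrm{ is a $k$-th power}\qquad\textrm{and}\qquad L(g^l)\textrm{ is an $l$-th power},
$$
then $L(s^j)=L(s)^j$ for all $j\leq n$.
\end{theorem}

\begin{theorem}\label{main2}
Let $F$ be a number field and assume $\mathbf{abc}(F)$. There is a finite set $G$ of squares, cubes and fifth powers of $\Z[s]$ with the following property. If $L$ is a functional with values in $F$ such that $L(g)$ is powerful for all $g\in G$, then $L(s^2)=L(s)^2$.
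\end{theorem}

These theorems have the consequences in Logic for which B\"uchi's problem was designed.

\begin{corollary}\label{cor}
Let $K$ and $F$ be as in Theorem \ref{main}, and assume $\mathbf{abc}(F)$.
\begin{enumerate}
\item If $k,l\geq2$ are coprime, one positive existential formula of the language $\{0,1,+,P_k,P_l\}$ defines multiplication in every subring of $K$.
\item One positive existential formula of the language $\{0,1,+,P\}$ defines multiplication in every subring $R$ of $F$, whenever $P$ is interpreted as a set of powerful elements containing the squares, cubes and fifth powers of $R$. In particular, $P$ may be the set of perfect powers of $R$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
Let $F$ be a number field and assume $\mathbf{abc}(F)$. Let $k,l\geq2$ be coprime and let $R$ be an integrally closed subring of $F$. Hilbert's Tenth Problem over $R$, for equations with integer coefficients, reduces to deciding whether a system
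\begin{equation}\label{diagonal}
\sum_{j}a_{ij}x_j^k+\sum_{j}b_{ij}y_j^l=c_i,\qquad i=1,\dots,m,
\end{equation}
with integer coefficients has a solution in $R$. Therefore the latter problem is undecidable for $R=\Z$ by \cite{Matiyasevich}, for the ring of integers of $F$ by \cite{KoymansPagano} or \cite{ABHS}, for $R=\Q$ by \cite{OpenAI} or \cite{BB1}, and for $R=F$ by \cite{BB2}.
\end{corollary}

Note that in \eqref{diagonal} each unknown occurs with one exponent only.

\begin{remark}
We do not solve $\mathbf{B^k}(F)$ itself. We also do not know whether a single predicate $P_k$ is enough in Corollary \ref{cor}. The sets $G$ are obtained by compactness and are not exhibited.
\end{remark}

Here is the idea of the proof. Since $k$ and $l$ are coprime, the polynomials $1$, $s^k$ and $s^k+1$ become two $k$-th powers and an $l$-th power after multiplication by a suitable power of $s^k+1$. This is the classical way of producing non-primitive solutions of generalized Fermat equations (see Darmon and Granville \cite{DarmonGranville}). Multiplying further by $g^{kl}$ and applying $L$, we obtain a solution of $x^k+y^k=z^l$ for each $g$. When $2/k+1/l<1$, the $abc$ inequality bounds the height of $x/y$ in terms of the primes at which the solution fails to be primitive. For most $g$, the relevant primes are controlled by the increase in the height of $L$ when a space of polynomials is slightly enlarged. We show that the height of $L$ grows at most polynomially with the degree, so that at some stage this increase is negligible. This forces the solutions to be proportional to each other, and then $L$ is multiplicative.

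\section{Technical preliminaries}

\begin{NotationAssumption}\label{not:prelim}
In this section and the next we assume $\mathbf{abc}(F)$.
\begin{enumerate}
\item For a polynomial or a tuple $P$ over $F$, let $|P|_v$ be the largest absolute value of its coefficients. If $P$ and $Q$ are non-zero, put
$$
H(P)=\sum_v\log|P|_v,\qquad H(P,Q)=\sum_v\log\max(|P|_v,|Q|_v).
$$
These projective heights are non-negative. We also use the affine height $h(P)=\sum_v\log\max(1,|P|_v)$.
\item For a non-zero $P\in F[T]$ and $\tau\in\Z$, put
$$
\lambda_v(P,\tau)=\log|P|_v-\log|P(\tau)|_v.
$$
At a finite place this is either $0$ or at least $\deg v$.
\item A \emph{hyperbolic pencil} consists of non-zero polynomials $p_1,\dots,p_r$ in $\Z[s]$ and integers $\mu_1,\dots,\mu_r\geq2$ such that
\begin{itemize}
\item the $p_i$ are pairwise non-proportional and span a vector space of dimension $2$ over $\Q$;
\item $\deg p_1<\deg p_2$ and $\mu_1\leq\mu_2$; and
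\item the number $\chi=\sum_{i=1}^r(1-1/\mu_i)-2$ is positive.
\end{itemize}
We fix such a pencil and put $C_1=2/\chi$.
\item A \emph{point of the pencil} is a non-zero tuple $(x_1,\dots,x_r)\in F^r$ satisfying all the $\Q$-linear relations satisfied by the $p_i$. Its \emph{excess} at the index $i$ and the finite place $v$ is
$$
\ord_v(x_i)-\min_j\ord_v(x_j).
$$
Any two of the $p_i$ form a basis of their span. Hence there is a finite set $\Sigma_*$ of places, depending only on the pencil, outside which at most one index has positive excess.
\end{enumerate}
\end{NotationAssumption}

We use freely the lemmas of Gauss and Gelfond and the theorem of Northcott, for which we refer to \cite[Section 1.6]{BombieriGubler}. The next lemma is our only use of $\mathbf{abc}(F)$. The argument with Belyi's theorem is that of Elkies \cite{Elkies}.

\begin{lemma}\label{lem:abc}
Let $(x_1,\dots,x_r)$ be a point of the pencil and let $\Sigma$ be a finite set of finite places. Suppose that for each finite $v\notin\Sigma$ and each $i$, the excess at $i$ is $0$ or at least $\mu_i$. Then the point $x=(x_1:x_2)$ of $\PP^1(F)$ satisfies
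$$
h(x)\leq C_1\deg\Sigma+O(1),
$$
where the implied constant depends only on $F$ and the pencil.
\end{lemma}
\begin{proof}
Each $x_i$ is a linear form in $x_1,x_2$. Let $c_i\in\PP^1(\Q)$ be its zero. By Belyi's theorem (see \cite[Section 12.2]{BombieriGubler}) there is a rational function $\psi$ over $\Q$, of some degree $b\geq1$, which is unramified outside $\{0,1,\infty\}$ and maps each $c_i$ into this set. By the Riemann--Hurwitz formula, $\psi^{-1}\{0,1,\infty\}$ consists of the $c_i$ and of a set $Z$ of $b+2-r$ further points. We may assume that $x$ is none of these points.

Let $N$ be the degree of the set of finite places at which some excess is positive. Outside a fixed finite set of places, if $\psi(x)$ reduces to $0$, $1$ or $\infty$, then either some excess is positive or $x$ meets $Z$. The places of the second kind have total degree at most $(b+2-r)h(x)+O(1)$. So $\mathbf{abc}(F)$, applied to $\psi(x)$, gives
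$$
b\,h(x)\leq(1+\varepsilon)\big(N+(b+2-r)h(x)\big)+O(1).
$$
Taking $\varepsilon$ small enough, we obtain $(r-2-\chi/2)h(x)\leq N+O(1)$.

By the product formula, the sum over $v$ of $\deg v$ times the excess at $i$ is at most $h(x)+O(1)$. Hence
$$
N\leq\deg\Sigma+\sum_i\frac{h(x)}{\mu_i}+O(1).
$$
Since $r-2-\sum_i1/\mu_i=\chi$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:values}
Let $d,J\geq1$ be integers. There are constants $c_v\geq0$, depending only on $d$ and $J$ and equal to zero for almost all $v$, with the following properties.
\begin{enumerate}
\item\label{values1} If $P\in F[T]$ is non-zero of degree at most $d$, then for each $v$ there are at most $d$ integers $\tau\in[1,J]$ with $\lambda_v(P,\tau)>c_v$.
\item\label{values2} If $P,Q\in F[T]$ are non-zero, coprime and of degree at most $d$, then
$$
\sum_{\tau=1}^J\sum_v\max\big(0,\min(\lambda_v(P,\tau),\lambda_v(Q,\tau))\big)
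\leq d^2\big(H(P)+H(Q)\big)+O(1),
$$
where the implied constant depends only on $d$ and $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lagrange interpolation, the coefficients of $P$ are fixed rational linear combinations of its values at any $d+1$ integers in $[1,J]$. So for suitable $c_v$, one of any $d+1$ such integers has $\lambda_v(P,\tau)\leq c_v$.

(2) If $P$ or $Q$ is constant, the left hand side is zero. Otherwise let $a=\deg P$ and $b=\deg Q$, and let $\mathcal R\ne0$ be the resultant. We have $\mathcal R=UP+VQ$, where the coefficients of $U$ and $V$ are integer polynomials in the coefficients of $P$ and $Q$, of bidegrees $(b-1,a)$ and $(b,a-1)$. Evaluating at $\tau\in[1,J]$, we get
$$
\min(\lambda_v(P,\tau),\lambda_v(Q,\tau))\leq\rho_v:=\log\frac{|P|_v^b\,|Q|_v^a}{|\mathcal R|_v}+c'_v.
$$
Here $c'_v$ depends only on $d$ and $J$, is zero at the finite places, and can be chosen so that $\rho_v\geq0$. By (1), the place $v$ contributes at most $d\rho_v+Jc_v$ to the sum. Finally, $\sum_v\rho_v=bH(P)+aH(Q)+O(1)$ by the product formula.
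\end{proof}

\begin{lemma}\label{lem:curve}
Let $\Omega$ be a field of characteristic $0$ and let $Q_1,\dots,Q_m$ be non-zero, pairwise coprime polynomials in $\Omega[X_1,\dots,X_w]$ of degree at most $d$. There is $g\in\Z[T]^w$ such that
\begin{enumerate}
\item the map $P\mapsto P\circ g$ is injective on the polynomials of degree at most $d$; and
\item the $Q_i\circ g$ are pairwise coprime and do not vanish at any positive integer.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is algebraically closed. Consider the affine space $\mathcal A$ of all $g\in\Omega[T]^w$ of degree at most $(d+1)^w$. Condition (1) is Zariski open, and it holds for $g_i=T^{(d+1)^{i-1}}$. The set $Y\subset\Omega^w$ where two of the $Q_i$ vanish has codimension at least $2$. Evaluation at any $\tau\in\Omega$ is a surjective linear map $\mathcal A\to\Omega^w$, so the pairs $(g,\tau)$ with $g(\tau)\in Y$ form a variety of dimension at most $\dim\mathcal A-1$. Hence all $g$ in a non-empty open subset of $\mathcal A$ satisfy (1) and avoid $Y$. This subset contains a point with integer coordinates. The $Q_i\circ g$ are then non-zero and pairwise coprime. We finish by replacing $T$ with $T+c$ for a large integer $c$.
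\end{proof}

\begin{notation}\label{not:ultra}
Fix a non-principal ultrafilter on the set of indices $\nu=1,2,\dots$, and let $\FF$ be the corresponding ultrapower of $F$.
\begin{enumerate}
\item A statement about places, heights or powerfulness which involves finitely many elements of $\FF$ is read in $F$, on their representatives, for almost all $\nu$ in the sense of the ultrafilter.
\item From now on $O(1)$ denotes a bound which is \emph{independent of $\nu$}. It may depend on every integer and every polynomial over $\Q$ chosen along the way. By Northcott's theorem, an element of $\FF$ of height $O(1)$ belongs to $F$.
\item We write $a_v\ll b_v$ if $a_v\leq e^{c_v}b_v$ for all $v$, where the $c_v$ are independent of $\nu$ and vanish for all but finitely many $v$. We write $a_v\asymp b_v$ if also $b_v\ll a_v$.
\end{enumerate}
\end{notation}

\begin{remark}\label{rem:norms}
If $g$ is given by Lemma \ref{lem:curve} with $\Omega=\FF$, then $|P\circ g|_v\asymp|P|_v$ for all $P$ of degree at most $d$. Indeed, the substitution is a linear map defined over $\Q$, and it has a left inverse defined over $\Q$.
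\end{remark}

\section{Intermediate Theorem}

Both main theorems will be deduced from the following statement.

\begin{theorem}\label{inter}
Let $(p_i,\mu_i)_{1\leq i\leq r}$ be a hyperbolic pencil and let $e\geq2$ be an integer. Let $L$ be a functional with values in $\FF$ such that
\begin{equation}\label{hyp}
L\big(p_i(a)g^e\big)\textrm{ is $\mu_i$-powerful for all $i$ and all }a,g\in\Z[s].
\end{equation}
Then $L$ is a ring homomorphism.
\end{theorem}

For the rest of the section $L$ satisfies \eqref{hyp}. We extend it by linearity to polynomials with coefficients in $\FF$ or in an algebraic closure of $\FF$.

\begin{notation}
\begin{enumerate}
\item $V_n$ is the space of polynomials in $\Q[s]$ of degree at most $n$.
\item For a subspace $S$ of $\Q[s]$ of finite dimension, $\|S\|_v$ is the maximum of $|L(u)|_v$ as $u$ runs over a basis of $S$. If $L$ is non-zero on $S$, put
$$
H(S)=\sum_v\log\|S\|_v\geq0.
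$$
If $S\subseteq S'$ then $\|S\|_v\ll\|S'\|_v$, for any choice of bases. In particular, a change of basis changes $H(S)$ by $O(1)$.
\item $A_n=H(V_n)$, computed in the basis $1,s,\dots,s^n$. Since $L(1)=1$, we have $\|V_n\|_v\geq1$, and $h(L(u))\leq A_n+O(1)$ for each $u\in V_n$.
\item $I$ is the largest ideal of $\FF[s]$ on which $L$ vanishes. It is a proper ideal, and it may be zero.
\item A non-zero $w\in\Q[s]$ is \emph{regular} if $I=0$ or if $w$ is coprime to a generator of $I$. Products and divisors of regular polynomials are regular.
\end{enumerate}
\end{notation}

\begin{remark}\label{rem:regular}
If $w$ is regular and $f\in\FF[s]\setminus I$, then $wf\notin I$. The $e$-th powers of the elements of $V_m$ span $V_{em}$. So for all large $m$, the polynomial function $\gamma\mapsto L(wf\gamma^e)$ is not identically zero on $V_m$.
\end{remark}

We first show that $A_n$ grows at most polynomially.

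\begin{lemma}\label{lem:growth}
There is a constant $C_2$ such that $A_{3en}\leq C_2A_n+O(1)$ for every large enough $n$.
\end{lemma}
\begin{proof}
Write $d_i=\deg p_i$ and let $m\geq1$. Let $a\in V_m\cap\Z[s]$, put $x_i=L(p_i(a))$, and suppose that $x_1\ne0$. The $x_i$ form a point of the pencil, and $x_i$ is $\mu_i$-powerful.

Let $v\notin\Sigma_*$ be a finite place with $\ord_v(x_1)=0$. If all the $x_i$ are integral at $v$, then the excess at $i$ is $\ord_v(x_i)$, which is $0$ or at least $\mu_i$. Otherwise only the index $1$ has positive excess, and this excess is $-\ord_v(x_2)\geq\mu_2\geq\mu_1$. The remaining finite places have total degree at most $2h(x_1)+O(1)$. By Lemma \ref{lem:abc},
\begin{equation}\label{eq:step}
h(x_2)\leq h(x_1)+h(x_2/x_1)\leq(1+2C_1)A_{d_1m}+O(1).
\end{equation}

The polynomial function $a\mapsto L(p_1(a))$ on $V_m$ is non-zero, as one sees by taking $a$ constant. Apply Lemma \ref{lem:curve} to it, with degree bound $d_2$. We get a curve $a(T)$ in $V_m$ such that \eqref{eq:step} applies to $a(\tau)$ for all positive integers $\tau$. Let $P(T)=L(p_2(a(T)))$, and let $d\geq1$ bound its degree.

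The homogeneous part of degree $d_2$ of $a\mapsto L(p_2(a))$ is a non-zero integer multiple of $L(a^{d_2})$. For each $j\leq d_2m$, one of its coefficients is a non-zero integer multiple of $L(s^j)$. So $\|V_{d_2m}\|_v\ll|P|_v$ by Remark \ref{rem:norms}. By Lemma \ref{lem:values} \eqref{values1} with $J=2d$, at each place at least $d$ of the integers $\tau\in[1,2d]$ satisfy $|P|_v\leq e^{c_v}|P(\tau)|_v$. Summing over $v$ gives
$$
d\,A_{d_2m}\leq\sum_{\tau=1}^{2d}h(P(\tau))+O(1).
$$
Together with \eqref{eq:step}, this yields $A_{d_2m}\leq(2+4C_1)A_{d_1m}+O(1)$.

Given $n$, take $m=\lfloor n/(d_2-\frac12)\rfloor$. Then $d_1m\leq n$, and $d_2m\geq(1+\frac1{2d_2})n$ if $n$ is large. So the last inequality, applied a number of times depending only on $d_2$ and $e$, proves the lemma.
\end{proof}

Put $D=p_1\cdots p_r$ and $d_0=\deg D$. The main step is the following.

\begin{proposition}\label{key}
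Suppose that $D$ is regular and that $p_2-Xp_1\notin I$ for all $X\in\FF$.
\begin{enumerate}
\item\label{key1} The functional $L$ does not map $\Z[s]$ into $F$.
\item\label{key2} Let $E\in\Q[s]$ be coprime to $D$. There is a regular $q\in\Q[s]$, coprime to $E$, such that for every large enough $n$
$$
H(qV_n)\leq\tfrac14A_n+O(1).
$$
\end{enumerate}
\end{proposition}

Until the proposition is proved, we assume its hypotheses and use the following notation.

\begin{notation}\label{not:key}
\begin{enumerate}
\item Fix an integer $M\geq32(2C_1+3)C_2$.
\item Choose $\gamma_1\in\Z[s]$, regular and coprime to $E$, such that the polynomial $g_1=D^{M+1}\gamma_1$ satisfies $L(p_1g_1^e)\ne0$. This is possible by Remark \ref{rem:regular}, since each requirement holds on a non-empty Zariski open subset of $V_m$ for large $m$. Put
$$
X_1=L(p_2g_1^e)/L(p_1g_1^e).
$$
\item In the same way, choose $\gamma\in\Z[s]$, regular and coprime to $E$, such that $g_2=g_1\gamma$ satisfies $L(p_1g_2^e)\ne0$ and $L((p_2-X_1p_1)g_2^e)\ne0$. Thus
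$$
X_2=L(p_2g_2^e)/L(p_1g_2^e)
$$
is different from $X_1$.
\item Put $q=p_1(g_1g_2)^{e-1}$. It is regular and coprime to $E$.
\item For $0\leq j\leq M+1$, put
$$
W_j=D^{M+1-j}V_{2n+2d_0j}\qquad\textrm{and}\qquad S_j=p_1W_j^e,
$$
where $W_j^e$ is the span of the products of $e$ elements of $W_j$.
\item We take $n$ so large that Lemma \ref{lem:growth} applies, that $L$ is non-zero on $qV_n$, that $S_{M+1}\subseteq V_{3en}$, and that $W_0$ contains $g_1$, $g_2$, $g_1\gamma^e$, $g_1^{e-1}V_n$ and $g_2^{e-1}V_n$. We write $A=A_{3en}$.
\end{enumerate}
\end{notation}

For all indices $i$ and $i'$, the quotient $p_{i'}D/p_i$ is a polynomial of degree at most $2d_0$. Therefore
\begin{equation}\label{eq:shift}
\frac{p_{i'}}{p_i}\,W_{j-1}\subseteq W_j\qquad(1\leq j\leq M+1).
\end{equation}
In particular the $W_j$ increase with $j$, and for $1\leq j\leq M$ and all $i$ we have
\begin{equation}\label{eq:sandwich}
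S_{j-1}\subseteq p_iW_j^e\subseteq S_{j+1}.
\end{equation}
Since $L$ is non-zero on $S_0$, all the $H(S_j)$ are defined, and they lie between $0$ and $A+O(1)$. So the sum of the $M$ differences $H(S_{j+1})-H(S_{j-1})$ is at most $2A+O(1)$. We fix an index $j\in[1,M]$ such that
\begin{equation}\label{eq:Delta}
\Delta:=H(S_{j+1})-H(S_{j-1})\leq\frac{2A}{M}+O(1).
\end{equation}
We may assume that the basis of $S_{j+1}$ contains that of $S_{j-1}$. Then the numbers
$$
\delta_v=\log\|S_{j+1}\|_v-\log\|S_{j-1}\|_v
$$
are non-negative and have sum $\Delta$.

Choose a basis of $W_j$ in $\Z[s]$, and consider the forms of degree $e$ on $W_j$
$$
R_i(g)=L(p_ig^e),\qquad i=1,\dots,r.
$$
They satisfy the same linear relations as the $p_i$. They are non-zero and pairwise non-proportional, because $X_1\ne X_2$. Expanding $g^e$ shows that $|R_i|_v\asymp\|p_iW_j^e\|_v$. So \eqref{eq:sandwich} gives
\begin{equation}\label{eq:norms}
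\|S_{j-1}\|_v\ll|R_i|_v\ll\|S_{j+1}\|_v.
\end{equation}
Let $Q_0$ be a greatest common divisor of $R_1$ and $R_2$ over $\FF$, and write $R_i=Q_0Q_i$.

\begin{lemma}\label{lem:coprime}
The forms $Q_0,Q_1,\dots,Q_r$ are pairwise coprime.
\end{lemma}
\begin{proof}
Any two of $Q_1,\dots,Q_r$ span the same space as $Q_1$ and $Q_2$, so they are coprime. Let $\pi$ be an irreducible factor of $Q_0$. It is enough to show that $\pi$ has the same multiplicity in all the $R_i$.

Suppose that $\pi^m$ divides $R_i$, and let $g$ be a zero of $\pi$ over the algebraic closure of $\FF$. All the derivatives of $R_i$ of order $b<m$ vanish at $g$. This means that
$$
L(p_ig^{e-b}u_1\cdots u_b)=0\qquad\textrm{for all }u_1,\dots,u_b\in W_j.
$$
Let $i'$ be another index, and let $\partial$ denote differentiation in the direction $g_1\in W_{j-1}$. For $1\leq b<m$ we may take $u_1=p_{i'}g_1/p_i$, by \eqref{eq:shift}, and $u_2=\dots=u_b=g_1$. We obtain $\partial^bR_{i'}(g)=0$. This also holds for $b=0$, because $\pi$ divides $R_{i'}$. By the Nullstellensatz, $\pi$ divides $\partial^bR_{i'}$ for all $b<m$.

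Since $R_1(g_1)\ne0$, we have $\pi(g_1)\ne0$. By Euler's identity $\partial\pi$ is non-zero, so it is not divisible by $\pi$. If $R_{i'}=\pi^bU$ with $U$ prime to $\pi$, then
$$
\partial^bR_{i'}\equiv b!\,(\partial\pi)^bU\not\equiv0\pmod\pi.
$$
Hence $b\geq m$. The lemma follows by symmetry in $i$ and $i'$.
\end{proof}

Apply Lemma \ref{lem:curve} to $Q_0,\dots,Q_r$, with degree bound $e$. We get a curve $g(T)$ in $W_j$ such that $g(\tau)\in\Z[s]$ for all $\tau\in\Z$. Write $\widetilde Q_i=Q_i\circ g$ and $\widetilde R_i=R_i\circ g$, and let $d$ bound their degrees. By Remark \ref{rem:norms}, the inequalities \eqref{eq:norms} also hold for the $\widetilde R_i$. Let $\Sigma_0$ be a finite set of finite places, independent of $\nu$, such that at all other finite places
\begin{equation}\label{eq:exact}
\|S_{j-1}\|_v\leq|\widetilde R_i|_v\leq\|S_{j+1}\|_v\qquad(1\leq i\leq r).
\end{equation}
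For a positive integer $\tau$, let $\Sigma(\tau)$ be the set of finite places $v$ satisfying at least one of the following conditions\,:
\begin{enumerate}
\item[(a)] $v\in\Sigma_0$ or $\delta_v>0$;
\item[(b)] $\lambda_v(\widetilde Q_i,\tau)>0$ for two different indices $i\in\{0,\dots,r\}$;
\item[(c)] $\|S_{j-1}\|_v\ne1$ and $\lambda_v(\widetilde Q_i,\tau)>0$ for some $i\in\{1,\dots,r\}$.
\end{enumerate}

\begin{lemma}\label{lem:point}
For every positive integer $\tau$ we have
$$
h\big(\widetilde Q_2(\tau)/\widetilde Q_1(\tau)\big)\leq C_1\deg\Sigma(\tau)+O(1),
$$
where the implied constant depends only on $F$ and the pencil.
\end{lemma}
\begin{proof}
The elements $x_i=\widetilde R_i(\tau)=L(p_ig(\tau)^e)$ are non-zero and form a point of the pencil. By \eqref{hyp}, $x_i$ is $\mu_i$-powerful.

Let $v\notin\Sigma(\tau)$ be a finite place. Since (a) fails, \eqref{eq:exact} gives $|\widetilde R_i|_v=\|S_{j-1}\|_v$ for all $i$. By Gauss's lemma,
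$$
\log|x_i|_v=\log\|S_{j-1}\|_v-\lambda_v(\widetilde Q_0,\tau)-\lambda_v(\widetilde Q_i,\tau).
$$
If $\lambda_v(\widetilde Q_i,\tau)=0$ for all $i\geq1$, every excess is zero. Suppose instead that $\lambda_v(\widetilde Q_i,\tau)>0$ for some $i\geq1$. Since (b) and (c) fail, $x_{i'}$ is a unit at $v$ for each $i'\ne i$, and $\ord_v(x_i)>0$. The only positive excess is then $\ord_v(x_i)$, which is at least $\mu_i$. We conclude by Lemma \ref{lem:abc}.
\end{proof}

\begin{lemma}\label{lem:eta}
The height $\eta=H(Q_1,Q_2)$ satisfies
$$
\eta\leq\frac{2C_1+3}{M}\,A+O(1).
$$
\end{lemma}
\begin{proof}
We average over $\tau\in[1,J]$, where $J$ will be chosen at the end. The letters $c$, $c'$ and $c''$ denote constants depending only on $d$ and the pencil, and not on $J$.

By \eqref{eq:norms} and Gelfond's lemma, $H(\widetilde Q_i)\leq A+O(1)$ for $0\leq i\leq r$. We estimate the three kinds of places in $\Sigma(\tau)$.

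A finite place with $\delta_v>0$ has $\delta_v\geq\deg v$. So the places of kind (a) have total degree at most $\Delta+O(1)$.

By Lemma \ref{lem:values} \eqref{values2}, the degrees of the places of kind (b), summed over $\tau$, are at most $r(r+1)d^2A+O(1)$.

Since $H(S_{j-1})\geq0$ and $\max(1,\|S_{j-1}\|_v)\ll\|V_{3en}\|_v$, we have
$$
\sum_v\big|\log\|S_{j-1}\|_v\big|\leq2\sum_v\log\max(1,\|S_{j-1}\|_v)\leq2A+O(1).
$$
So the finite places with $\|S_{j-1}\|_v\ne1$ have total degree at most $2A+O(1)$. By Lemma \ref{lem:values} \eqref{values1}, apart from a finite set depending only on $d$ and $J$, each of them is of kind (c) for at most $rd$ values of $\tau$. Altogether,
\begin{equation}\label{eq:upper}
\frac1J\sum_{\tau=1}^J\deg\Sigma(\tau)\leq\Delta+\frac{cA}{J}+O(1).
\end{equation}

For the lower bound, observe that at each place
$$
\log\max_{i=1,2}|\widetilde Q_i(\tau)|_v\geq\log\min_{i=1,2}|\widetilde Q_i|_v-\min_{i=1,2}\lambda_v(\widetilde Q_i,\tau).
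$$
By \eqref{eq:norms} and the lemmas of Gauss and Gelfond,
$$
\max_{i=1,2}|\widetilde Q_i|_v\ll\exp(\delta_v)\min_{i=1,2}|\widetilde Q_i|_v.
$$
Also $H(\widetilde Q_1,\widetilde Q_2)=\eta+O(1)$ by Remark \ref{rem:norms}. We sum over $v$ and $\tau$ and use Lemma \ref{lem:values} \eqref{values2} again. This gives
\begin{equation}\label{eq:lower}
\frac1J\sum_{\tau=1}^Jh\big(\widetilde Q_2(\tau)/\widetilde Q_1(\tau)\big)\geq\eta-\Delta-\frac{c'A}{J}-O(1).
\end{equation}
From Lemma \ref{lem:point}, \eqref{eq:upper} and \eqref{eq:lower} we obtain
$$
\eta\leq(C_1+1)\Delta+\frac{c''A}{J}+O(1).
$$
Now take $J\geq c''M$ and use \eqref{eq:Delta}.
\end{proof}

Next we recover $L$ on $qV_n$, up to a scalar, from the derivatives of $Q_2/Q_1$.

\begin{lemma}\label{lem:recover}
We have $H(qV_n)\leq8\eta+O(1)$.
\end{lemma}
\begin{proof}
Let $\Phi=Q_2/Q_1=R_2/R_1$. For $i=1,2$ we have $Q_1(g_i)\ne0$ and $\Phi(g_i)=X_i$, so $h(X_i)\leq\eta+O(1)$. The derivative of $\Phi$ at $g_i$ in the direction $u\in W_j$ is
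\begin{equation}\label{eq:derivative}
\Phi_i(u)=\frac{e\,L\big((p_2-X_ip_1)g_i^{e-1}u\big)}{R_1(g_i)}.
\end{equation}
It is also the value at $g_i$ of $(Q_1\partial_uQ_2-Q_2\partial_uQ_1)/Q_1^2$. Here the numerator and the denominator are quadratic forms over $\Q$ in the coefficients of $Q_1$ and $Q_2$, and the denominator does not depend on $u$. Hence, for any finite list of elements $u\in W_j$, the tuple $(\Phi_i(u))_u$ has affine height at most $2\eta+O(1)$.

Put $\rho=R_1(g_2)/R_1(g_1)$. By \eqref{eq:derivative},
$$
\Phi_1(g_1\gamma^e)=e(X_2-X_1)\rho.
$$
Since $X_1\ne X_2$, we get $h(\rho)\leq4\eta+O(1)$. For $u\in V_n$, \eqref{eq:derivative} also gives
$$
\Phi_1(g_2^{e-1}u)-\rho\,\Phi_2(g_1^{e-1}u)=\frac{e(X_2-X_1)}{R_1(g_1)}\,L(qu).
$$
Let $u$ run over a basis of $V_n$. The tuple on the left has affine height at most $2\eta+4\eta+2\eta+O(1)$. Its projective height is therefore at most $8\eta+O(1)$, and this projective height is $H(qV_n)$.
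\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(1) Suppose that $L$ maps $\Z[s]$ into $F$, and carry out the construction above with $E=1$. We can take all the $Q_i$ to have coefficients in $F$. Only finitely many places have $\delta_v>0$ or $\|S_{j-1}\|_v\ne1$. Moreover, (b) cannot hold at a place where all the $\widetilde Q_i$ have norm $1$ and all their pairwise resultants are units. So the sets $\Sigma(\tau)$ lie in one finite set. By Lemma \ref{lem:point} and Northcott's theorem, $\widetilde Q_2/\widetilde Q_1$ takes finitely many values on the positive integers. Hence it is constant. By Lemma \ref{lem:curve} (1), $Q_1$ and $Q_2$ are then proportional, which contradicts $X_1\ne X_2$.

(2) The polynomial $q$ does not depend on $n$. By Lemmas \ref{lem:recover}, \ref{lem:eta} and \ref{lem:growth},
$$
H(qV_n)\leq\frac{8(2C_1+3)C_2}{M}\,A_n+O(1)\leq\frac14A_n+O(1).\qedhere
$$
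\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
For each $c\in\Z$, the polynomials $p_i(s+c)$ form a hyperbolic pencil for which \eqref{hyp} holds. The polynomial $D(s+c)$ is regular for all but finitely many $c$. We claim that, for all but finitely many $c$,
\begin{equation}\label{eq:degenerate}
p_2(s+c)-X_cp_1(s+c)\in I\qquad\textrm{for some }X_c\in\FF.
\end{equation}

If not, Proposition \ref{key} applies to infinitely many translates of the pencil. Among them we can choose two, given by $c$ and $c'$, such that $D(s+c)$ and $D(s+c')$ are coprime. Apply Proposition \ref{key} \eqref{key2} to the first translate with $E=D(s+c')$, obtaining $q$. Then apply it to the second with $E=q$, obtaining $q'$. The polynomials $q$ and $q'$ are regular and coprime.

For large $n$ we have $V_n\subseteq qV_n+q'V_n$. Since $qq'\notin I$, for large $n$ there is also an element $u\in qV_n\cap q'V_n$ with $L(u)\ne0$. Therefore
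$$
\|V_n\|_v\ll\max(\|qV_n\|_v,\|q'V_n\|_v)\ll\frac{\|qV_n\|_v\,\|q'V_n\|_v}{|L(u)|_v}.
$$
By the product formula,
$$
A_n\leq H(qV_n)+H(q'V_n)+O(1)\leq\tfrac12A_n+O(1).
$$
So $A_n=O(1)$ for each large $n$, and $L$ maps $\Z[s]$ into $F$. This contradicts Proposition \ref{key} \eqref{key1} and proves the claim.

In particular $I\ne0$. Let $f$ be its monic generator and let $y=p_2/p_1$, a non-constant rational function. For infinitely many $c$, the polynomial $f$ is coprime to $p_1(s+c)$ and \eqref{eq:degenerate} holds. If $f$ had two distinct roots $\alpha$ and $\beta$, we would get $y(\alpha+c)=y(\beta+c)$ for all these $c$, so that $y$ would have the period $\beta-\alpha$. If $f$ had a multiple root $\alpha$, we would get $y'(\alpha+c)=0$ for all these $c$. Both are impossible in characteristic $0$. Since $I$ is a proper ideal, $f=s-\alpha$ for some $\alpha\in\FF$. As $L(1)=1$, the functional $L$ is evaluation at $\alpha$.
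\end{proof}

\section{Proof of Theorem \ref{main}}

We will use Pasten's solution of B\"uchi's problem for function fields. It is needed only when $K\ne F$. For $k=2$ it is due to Vojta \cite{Vojta}, and it also follows from \cite{ShlapentokhVidaux}.

\begin{theorem}[Pasten \cite{Pasten1}, \cite{Pasten2}]\label{Pasten}
Let $K'$ be the function field of a curve over an algebraically closed field of characteristic $0$, and let $k\geq2$. There is an integer $M$ with the following property. If a monic polynomial of degree $k$ in $K'[T]$ takes $k$-th power values at $M$ consecutive integers, then either its coefficients are constant or it is of the form $(T+x)^k$.
\end{theorem}

Suppose that no finite set $G$ has the property stated in Theorem \ref{main}. Enumerate $\Z[s]$, and for each $\nu$ choose a functional $L_\nu$ which is a counterexample for the first $\nu$ polynomials. The sequence $(L_\nu)$ defines a functional $L$ with values in the ultrapower $\KK$. It maps all $k$-th powers to $k$-th powers and all $l$-th powers to $l$-th powers, and it is not a ring homomorphism. We show by induction on the transcendence degree of $K$ that there is no such functional.

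Suppose first that $K=F$. We may exchange $k$ and $l$, so there are two cases.
\begin{itemize}
\item If $k=2$, then $l$ is odd and at least $3$. Put $f=s^4+1$ and
$$
(p_1,p_2,p_3,p_4)=f^{l-1}\cdot\big(s^2,\ (s^2-1)^2,\ (s^2+1)^2,\ f\big),
$$
with $(\mu_i)=(2,2,2,l)$. We have $(s^2\pm1)^2=f\pm2s^2$ and $\chi=\frac12-\frac1l>0$.
\item If $k>l\geq3$, choose $b>0$ with $b\equiv0\pmod k$ and $b\equiv-1\pmod l$. Put $f=s^k+1$ and
$$
(p_1,p_2,p_3)=f^b\cdot(1,\ s^k,\ f),
$$
with $(\mu_i)=(k,k,l)$. We have $\chi=1-\frac2k-\frac1l\geq\frac16$.
\end{itemize}
In both cases we have a hyperbolic pencil in which $p_i$ is a $\mu_i$-th power in $\Z[s]$. With $e=kl$, each $p_i(a)g^e$ is a $\mu_i$-th power, and so is its image under $L$. Hence \eqref{hyp} holds, and Theorem \ref{inter} gives a contradiction.

Suppose now that $K\ne F$. Let $K_1$ be a subfield, algebraically closed in $K$, over which $K$ has transcendence degree $1$. Since $L$ is not a ring homomorphism, the quadratic form $a\mapsto L(a^2)-L(a)^2$ on $\Z[s]$ is non-zero. So the elements $a$ at which it does not vanish span $\Q[s]$.

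For such an $a$, the monic polynomial $L((T+a)^k)$ is not of the form $(T+x)^k$, as one sees from the coefficients of $T^{k-1}$ and $T^{k-2}$. It takes $k$-th power values at all integers. We apply Theorem \ref{Pasten} to its representatives, over $K'=K\overline{K_1}$. Since $K\cap\overline{K_1}=K_1$, its coefficients lie in the ultrapower of $K_1$. In particular so does $L(a)$.

Thus $L$ takes all its values in the ultrapower of $K_1$. It preserves $k$-th and $l$-th powers there, because $K_1$ is algebraically closed in $K$. This contradicts the induction hypothesis.\qed

\section{Proof of Theorem \ref{main2}}

Suppose that no finite set $G$ has the required property. As in the previous section, we obtain a functional $L$ with values in $\FF$ which maps every square, cube and fifth power of $\Z[s]$ to a powerful element, and such that $L(s^2)\ne L(s)^2$.

Put $f_1=s^4+1$, $f_2=s^4+s^2+1$ and
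$$
(p_1,\dots,p_5)=f_1^{20}f_2^{24}\cdot\big(s^2,\ (s^2-1)^2,\ (s^2+1)^2,\ f_1,\ f_2\big).
$$
With all $\mu_i$ equal to $2$, this is a hyperbolic pencil, and $\chi=\frac12$. The polynomials $p_1$, $p_2$ and $p_3$ are squares, $p_4=(f_1^7f_2^8)^3$ and $p_5=(f_1^4f_2^5)^5$. Hence each $p_i(a)g^{30}$ is a square, a cube or a fifth power, and \eqref{hyp} holds with $e=30$. By Theorem \ref{inter}, $L$ is a ring homomorphism. This is a contradiction.\qed

\section{Proof of Corollaries \ref{cor} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $2xy=(x+y)^2-x^2-y^2$ and our rings have no additive torsion, we only have to define squaring.

Let $G$ be given by Theorem \ref{main} with $n=2$, and let $N\geq2$ bound the degrees of $g^k$ and $g^l$ for $g\in G$. For $f=\sum_jf_js^j\in\Z[s]$ of degree at most $N$, let $f[u]$ denote the linear expression $f_0+\sum_{j\geq1}f_ju_j$. Consider the formula
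$$
\phi(u_1,u_2)\colon\quad\exists u_3,\dots,u_N\ \bigwedge_{g\in G}\Big(P_k\big(g^k[u]\big)\wedge P_l\big(g^l[u]\big)\Big).
$$
With auxiliary variables to express subtraction, it is a positive existential formula of the language $\{0,1,+,P_k,P_l\}$.

Let $R$ be a subring of $K$. If $u_2=u_1^2$, the formula holds in $R$ with $u_j=u_1^j$. Conversely, suppose that it holds. Define a functional by $L(s^j)=u_j$ for $1\leq j\leq N$ and $L(s^j)=0$ for $j>N$. Theorem \ref{main} gives $u_2=u_1^2$. This proves (1).

For (2), take $G$ from Theorem \ref{main2} and use the formula
$$
\exists u_3,\dots,u_N\ \bigwedge_{g\in G}P(g[u]),
$$
where $N\geq2$ now bounds the degrees of the elements of $G$. The argument is the same.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $G$ be given by Theorem \ref{main} with $K=F$ and $n=k$. We may assume that $s\in G$. Let $N$ bound the degrees of $g^k$ and $g^l$ for $g\in G$.

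After adding unknowns, any system of polynomial equations with integer coefficients becomes a system $\mathcal S$ of linear equations and equations of the form $z'=z^2$. For each unknown $z$ of $\mathcal S$, introduce a tuple $u_z=(u_{z,1},\dots,u_{z,N})$. Replace $z$ by $u_{z,1}$ in the linear equations, and replace $z'=z^2$ by $u_{z',1}=u_{z,2}$. For each $z$ and each $g\in G$, add the equations
$$
g^k[u_z]=x_{z,g}^k\qquad\textrm{and}\qquad g^l[u_z]=y_{z,g}^l.
$$
The resulting system is linear in the $u_{z,j}$. Eliminating them by linear algebra over $\Q$ and clearing denominators, we obtain a system $\mathcal S'$ of the form \eqref{diagonal}. Since $G$ is a fixed finite set, $\mathcal S'$ is computable from $\mathcal S$.

A solution of $\mathcal S$ in $R$ gives the solution $x_{z,g}=y_{z,g}=g(z)$ of $\mathcal S'$. Conversely, a solution of $\mathcal S'$ in $R$ extends to values $u_{z,j}$ in the fraction field of $R$. By Theorem \ref{main}, we have $u_{z,j}=u_{z,1}^j$ for $j\leq k$. So the $u_{z,1}$ satisfy $\mathcal S$. Moreover $u_{z,1}^k=x_{z,s}^k$ lies in $R$. Since $R$ is integrally closed, $u_{z,1}$ lies in $R$.

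For the last assertion, note that coefficients in $F$ can be replaced by integer coefficients when $R$ is $F$ or its ring of integers. Indeed, one can treat an integral primitive element of $F$ as a new unknown, subject to its minimal polynomial. Each root of this polynomial in $R$ defines an automorphism of $R$, so solvability is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} Alp\"oge, Anonymous and Claude, Project 11 of the Lean repository \texttt{AndrewVSutherland/alpoge-anon-claude} (2026), as described in \cite[Section 1.3]{Wu}.

\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem{BB1} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.

\bibitem{BB2} M. Bhargava and A. Burungale, \emph{Hilbert's tenth problem over number fields}, arXiv:2612.08971 (revised version).

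\bibitem{BombieriGubler} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{DarmonGranville} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{Elkies} N. Elkies, \emph{ABC implies Mordell}, Internat. Math. Res. Notices (1991), no. 7, 99--109.

\bibitem{KoymansPagano} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem{Lipshitz} L. Lipshitz, \emph{Quadratic forms, the five square problem, and diophantine equations}, in The Collected Works of J. Richard B\"uchi, Springer, 1990, 677--680.

\bibitem{Matiyasevich} Y. Matiyasevich, \emph{Enumerable sets are diophantine}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{OpenAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint (2026), \texttt{github.com/openai/math}.

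\bibitem{Pasten1} H. Pasten, \emph{Representation of powers by polynomials over function fields and a problem of Logic}, arXiv:1107.4019.

\bibitem{Pasten2} H. Pasten, \emph{Powerful values of polynomials and a conjecture of Vojta}, J. Number Theory \textbf{133} (2013), 2964--2998.

\bibitem{PheidasVidaux} T. Pheidas and X. Vidaux, \emph{Extensions of B\"uchi's problem: questions of decidability for addition and $k$-th powers}, Fund. Math. \textbf{185} (2005), 171--194.

\bibitem{ShlapentokhVidaux} A. Shlapentokh and X. Vidaux, \emph{The analogue of B\"uchi's problem for function fields}, arXiv:1004.0731.

\bibitem{Vojta} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's Tenth Problem}, Contemp. Math. \textbf{270} (2000), 261--274.

\bibitem{Wu} Z. Wu, \emph{An explicit height bound for integer B\"uchi quintuples}, arXiv:2612.33538.

\bibitem{Xiao} S. Y. Xiao, \emph{Hilbert's tenth problem for systems of diagonal quadratic forms, and B\"uchi's problem}, arXiv:2412.16740.

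\end{thebibliography}

\end{document}
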